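\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[2]{\langle #1, #2 \rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A sharp robust version of multidimensional noise stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to dimension-free constants, the deficit in Neeman's
multivariate noise stability inequality, under a condition which we show to be
necessary. We also prove Eldan's conjecture on the noise stability deficit of a
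single set, for every measure and with the conjectured dependence on the
correlation.
\end{abstract}

\section{Introduction}

Borell's theorem~\cite{Borell} that half-spaces are the most noise stable subsets
of Gaussian space has become a basic tool in probability~\cite{MOO} and in
hardness of approximation~\cite{KKMO}. It has been strengthened in two
directions. One direction allows many sets and many correlated
vectors~\cite{IM,Neeman}. The other shows that an almost optimal set is almost a
half-space~\cite{MN,Eldan,Heilman,Jones}. In this paper we give a sharp result
of the second kind for an inequality of the first kind.

Write $\gamma_n$ for the standard Gaussian measure on $\R^n$, and $\phi$ and
$\Phi$ for the density and distribution function of $\gamma_1$. Throughout,
$k \ge 2$ and $M = (m_{ij})$ is a $k \times k$ positive semidefinite matrix with
\[
 m_{ii} = 1, \qquad 0 \le m_{ij} < 1 \quad (i \ne j),
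\]
and $X = (X_1, \dots, X_k)$ is a centered Gaussian vector with covariance
$M \otimes I_n$. (The condition $m_{ij} < 1$ only says that no vector is listed
twice.) We fix $\alpha \in \R^k$ and consider measurable sets
$A_i \subset \R^n$ with $\gamma_n(A_i) = \Phi(\alpha_i)$. For a unit vector $u$,
the parallel half-spaces $B_i(u) = \{x : x \cdot u \le \alpha_i\}$ have the same
measures. The \emph{deficit}
\[
 \delta = \Pr(X_i \in B_i(u) \text{ for all } i)
        - \Pr(X_i \in A_i \text{ for all } i)
\]
does not depend on $u$.

\begin{theorem}[Neeman~\cite{Neeman}]\label{thm:neeman}
We have $\delta \ge 0$. If $M$ is positive definite with positive entries and
$\delta = 0$, then there is a $u$ such that $A_i = B_i(u)$ for all $i$, up to
null sets.
\end{theorem}

The extra hypothesis in the second sentence does not appear in the statement
in~\cite{Neeman}, but it is used in the proof, and the example $M = I_k$ shows
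that some hypothesis is needed. For two sets, the equality statement has a
quantitative form.

\begin{theorem}[Mossel and Neeman~\cite{MN}]\label{thm:mn}
If $k = 2$ and $m_{12} = \rho > 0$, then there is a $u$ such that
\[
 \gamma_n(A_i \sd B_i(u)) \le C(\rho, \alpha)\,
 \delta^{\frac14 \frac{(1-\rho)(1-\rho^2)}{1+3\rho}}, \qquad i = 1, 2.
\]
\end{theorem}

More is known for a single set. When $k = 2$, $m_{12} = \rho$ and
$A_1 = A_2 = A$, we write $\delta_\rho$ for the deficit,
$\alpha = \Phi^{-1}(\gamma_n(A))$, and $b = \int_A x\, d\gamma_n$.

\begin{theorem}[Eldan~\cite{Eldan}]\label{thm:eldan}
If $0 < \rho < 1$ and $\beta = \phi(\alpha)^2 - |b|^2$ is less than
$e^{-1/\rho}$, then
\[
 c(\alpha) \sqrt{1-\rho}\, \frac{\beta}{|\log \beta|}
 \le \delta_\rho \le \frac{C(\alpha)}{\sqrt{1-\rho}}\, \beta.
\]
\end{theorem}

Eldan observed that some logarithmic loss is unavoidable here, because $\beta$
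gives too much weight to distant mass. We therefore measure the distance from a
set $A$ to a half-space $B$ with a truncated weight:
\[
 D_\lambda(A, B) = \int_{A \sd B} \min\{1, \lambda \dist(x, \partial B)\}
 \, d\gamma_n(x), \qquad
 \eps(u) = \sum_{i=1}^k D_1(A_i, B_i(u)).
\]
We also need to record which of the constraints interact. Let $\Gamma$ be the
graph on $\{1, \dots, k\}$ in which $i \ne j$ are adjacent if $m_{ij} > 0$ and
there is a $z \in \range M$ with
\begin{equation}\label{eq:edge}
 z_i = \alpha_i, \qquad z_j = \alpha_j, \qquad
 z_l < \alpha_l \text{ for all } l \ne i, j.
\end{equation}
If $M$ is positive definite then such a $z$ always exists. In that case $\Gamma$
is connected unless the $X_i$ split into two independent groups.

\begin{theorem}\label{thm:main}
If $\Gamma$ is connected then there are constants $c, C > 0$, depending only on
$M$ and $\alpha$, such that for every $n$ and all measurable
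$A_1, \dots, A_k \subset \R^n$ with $\gamma_n(A_i) = \Phi(\alpha_i)$,
\begin{equation}\label{eq:main}
 c \min_{|u| = 1} \eps(u) \le \delta \le C \min_{|u| = 1} \eps(u).
\end{equation}
If $\Gamma$ is not connected then the lower bound fails for every $c > 0$.
\end{theorem}

\begin{corollary}\label{cor:tv}
If $\Gamma$ is connected then there is a $u$ such that
\[
 \gamma_n(A_i \sd B_i(u)) \le C(M, \alpha) \sqrt{\delta} \quad \text{for all } i.
\]
The exponent $1/2$ cannot be increased.
\end{corollary}

Thus we obtain the equality statement of Theorem~\ref{thm:neeman} for many
matrices that are singular or have zero entries, and we make it robust at the
optimal rate. Already for $k = 2$, the exponent of Theorem~\ref{thm:mn}, which is
below $1/4$ and vanishes as $\rho \to 1$, is replaced by $1/2$.

As far as we know, the earlier estimates with a sharp or nearly sharp rate all
concern a single set. Eldan's lower bound extends to $k$ copies of one set when
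all the correlations are equal, a setting in which he credits a first robustness
bound to Neeman. Heilman~\cite{Heilman}, adapting the work of Barchiesi,
Brancolini and Julin~\cite{BBJ} on Gaussian isoperimetry, proved a bound with a
truncated weight and no logarithm. For fixed $\rho$, his result essentially gives
the case $k = 2$, $A_1 = A_2$ of~\eqref{eq:main}.

The constant $c$ in~\eqref{eq:main} comes partly from a limiting argument, and we
make no claim about its dependence on $M$. For a single set, we can control that
dependence. Let $B = \{x : x \cdot u \le \alpha\}$ with $u = -b/|b|$ (any unit
vector if $b = 0$), let
$T_\rho f(x) = \int f(\rho x + \sqrt{1-\rho^2}\, y)\, d\gamma_n(y)$, and set
\[
 \eta_\rho = \int (1_B - 1_A)\, T_\rho 1_B \, d\gamma_n.
\]
Eldan~\cite[Section 1.1]{Eldan} conjectured that, under the hypothesis of
Theorem~\ref{thm:eldan},
$c(\alpha)(1-\rho)\eta_\rho \le \delta_\rho \le C(\alpha) \eta_\rho$. The upper
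bound is known~\cite{Eldan,Heilman}. For sets of measure $1/2$, Heilman proved
$\delta_\rho \ge 10^{-9} \rho^2 (1-\rho^2)^2 |b|^2 \eta_\rho$, and for other
measures he obtained a related bound involving $\eta_{\rho'}$ with
$\rho' < \rho$. We prove the conjecture with its stated dependence on $\rho$, and
with no smallness hypothesis.

\begin{theorem}\label{thm:one-set}
For every $\alpha \in \R$ there are $c, c' > 0$ such that for every $n$, every
$A \subset \R^n$ of measure $\Phi(\alpha)$, and every $0 < \rho < 1$,
\[
 c' (1-\rho)\, \eta_\rho \le c \sqrt{1-\rho}\, D_\rho(A, B)
 \le \delta_\rho \le 2 \eta_\rho.
\]
\end{theorem}

Before turning to the proofs, we deduce Corollary~\ref{cor:tv}. Let
$s = \gamma_n(A \sd B)$ for some set $A$ and half-space $B$. The points within
distance $s/2$ of $\partial B$ have measure at most $s/\sqrt{2\pi} \le s/2$, and
so
\begin{equation}\label{eq:tv}
 D_1(A, B) \ge \tfrac14 \gamma_n(A \sd B)^2.
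\end{equation}
Together with~\eqref{eq:main}, this gives the estimate. To see that it is sharp,
take $n = 1$, start from the half-lines $(-\infty, \alpha_i]$, and in the first
one replace $(\alpha_1 - \omega, \alpha_1]$ by an interval of equal measure with
left endpoint $\alpha_1$. For small $\omega$, the symmetric difference between
$A_1$ and either $B_1(\pm 1)$ has measure at least $c\omega$, while the upper
bound in~\eqref{eq:main} gives $\delta \le C\omega^2$.

Similarly, Theorem~\ref{thm:one-set}, \eqref{eq:tv} and $D_\rho \ge \rho D_1$
give
\[
 \delta_\rho \ge c(\alpha)\, \rho \sqrt{1-\rho}\ \gamma_n(A \sd B)^2.
\]
This removes the logarithm from Eldan's total variation estimate, as he also
conjectured, while keeping the factor $\sqrt{1-\rho}$.

\section{The heat semigroup}\label{sec:heat}

The lower bound in~\eqref{eq:main} is proved in two steps. In this section we show
that a small deficit forces $\eps(u)$ to be small for a suitable $u$, uniformly in
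$n$. In the next we expand the deficit around the half-spaces. This strategy goes
back to Bianchi and Egnell~\cite{BE}. It was applied to Euclidean rearrangement
inequalities by Christ~\cite{Christ} and by Christ and O'Neill~\cite{CO}, from
whom we borrow the idea of reducing the second-order terms to a quadratic form on
the boundaries.

For the first step we follow $\Phi^{-1}$ of the heat flow, as Bakry and
Ledoux~\cite{BL} did for isoperimetry and as was done in~\cite{MN,Neeman} for
noise stability. Running the flow along a Brownian path, and measuring time by
quadratic variation, are ideas of Eldan~\cite{Eldan}.

Let $A$ have measure $\Phi(a)$, let $b = \int_A x\, d\gamma_n$, and let
$B = \{x : x \cdot u \le a\}$ for a unit vector $u$. The function $1_B - 1_A$ has
mean zero and the sign of $a - x \cdot u$. Hence
\begin{equation}\label{eq:bary}
 \int_{A \sd B} \dist(x, \partial B)\, d\gamma_n
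 = \int (1_B - 1_A)(a - x \cdot u)\, d\gamma_n = \phi(a) + b \cdot u,
\end{equation}
and in particular $|b| \le \phi(a)$.

Let $W$ be a standard Brownian motion in $\R^n$. For $0 \le t < 1$, define
$F_t(x) = \int 1_A(x + \sqrt{1-t}\, y)\, d\gamma_n(y)$ and
\[
 v_t = (\Phi^{-1} \circ F_t)(W_t), \qquad
 g_t = \nabla (\Phi^{-1} \circ F_t)(W_t).
\]
The bound $|b| \le \phi(a)$, applied to the set $(A - x)/\sqrt{1-t}$, gives the
Bakry--Ledoux estimate
\begin{equation}\label{eq:gradient}
 |g_t|^2 \le \frac{1}{1-t}.
\end{equation}
The process $\Phi(v_t)$ is a martingale that converges almost surely to
$1_A(W_1)$. Thus $v_t$ tends to $+\infty$ if $W_1 \in A$ and to $-\infty$
otherwise, and It\^o's formula gives
\begin{equation}\label{eq:sde}
 v_0 = a, \qquad dv_t = g_t \cdot dW_t + \tfrac12 v_t |g_t|^2\, dt.
\end{equation}
Solving this equation represents the event $\{W_1 \in A\}$ by a threshold for a
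Gaussian variable.

\begin{lemma}\label{lem:rep}
Let $q_t = \int_0^t |g_s|^2\, ds$, $\xi_t = e^{-q_t/2} g_t$ and
$N_t = \int_0^t \xi_s \cdot dW_s$. Almost surely, for all $t < 1$,
\[
 v_t = e^{q_t/2}(a + N_t) \quad\text{and}\quad
 \int_t^1 |\xi_s|^2\, ds = e^{-q_t}.
\]
Moreover, $N_1$ is a standard Gaussian variable and
$1_A(W_1) = 1_{\{N_1 > -a\}}$ almost surely.
\end{lemma}

\begin{proof}
By~\eqref{eq:sde}, $d(e^{-q_t/2} v_t) = dN_t$. The quadratic variation of $N$ is
$1 - e^{-q_t} \le 1$, so $N_t$ converges as $t \to 1$. Since $|v_t| \to \infty$,
we must have $q_t \to \infty$, which gives the second identity. The total
quadratic variation of $N$ is therefore exactly $1$, and so $N_1$ is standard
Gaussian by the Dambis--Dubins--Schwarz theorem. Finally, $a + N_1$ is almost
surely non-zero, and so it has the sign of $\lim v_t$.
\end{proof}

Now let $(W^1, \dots, W^k)$ be a Brownian motion with covariance $M \otimes I_n$
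at time $1$, and let $v^i, g^i, q^i, \xi^i, N^i$ be the processes built from
$A_i$ and $W^i$. In the rest of this section, $v_t = (v_t^1, \dots, v_t^k)$.
Let $Z$ be a centered Gaussian vector in $\R^k$ with covariance $M$, and let
$\phi_r$ be the density of a standard Gaussian pair with correlation $r$. For
$v \in \R^k$ and $i \ne j$, put
\begin{align*}
 K(v; M) &= \Pr(Z_l \le v_l \text{ for all } l), \\
 \kappa_{ij}(v; M) &= \phi_{m_{ij}}(v_i, v_j)
 \Pr(Z_l < v_l \text{ for all } l \ne i, j \mid Z_i = v_i, Z_j = v_j).
\end{align*}
The conditional law here is Gaussian, depends weakly continuously on $(v, M)$,
and has support $\{z \in \range M : z_i = v_i, z_j = v_j\}$. It follows that
$\kappa_{ij}$ is lower semicontinuous in $(v, M)$, and that $ij$ is an edge of
$\Gamma$ if and only if $m_{ij} \kappa_{ij}(\alpha; M) > 0$.

The next proposition is Neeman's Hessian computation~\cite{Neeman}, written along
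Brownian paths and with the remainder kept.

\begin{proposition}\label{prop:ito}
We have
\[
 \delta \ge \frac12 \sum_{i < j} m_{ij}\,
 \E \int_0^1 \kappa_{ij}(v_t; M)\, |g^i_t - g^j_t|^2\, dt.
\]
\end{proposition}

\begin{proof}
Suppose first that $M$ is positive definite. Then $K$ is smooth in $v$, and
\[
 \partial_i K = \phi(v_i)
 \Pr(Z_l - m_{il} Z_i \le v_l - m_{il} v_i \text{ for all } l \ne i).
\]
Differentiating again, $\partial_i \partial_j K = \kappa_{ij}$ for $j \ne i$ and
$\partial_i^2 K + v_i \partial_i K = -\sum_{j \ne i} m_{ij} \kappa_{ij}$.
By~\eqref{eq:sde}, the drift of $K(v_t; M)$ is
\[
 \frac12 \sum_i (\partial_i^2 K + v^i \partial_i K) |g^i|^2
 + \sum_{i<j} m_{ij} \kappa_{ij}\, g^i \cdot g^j
 = -\frac12 \sum_{i<j} m_{ij} \kappa_{ij} |g^i - g^j|^2.
\]
By~\eqref{eq:gradient}, the stochastic integral has mean zero at each time
$t < 1$. Since $v_0 = \alpha$ and $K(v_t; M) \to \prod_i 1_{A_i}(W^i_1)$ as
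$t \to 1$, the claim holds with equality.

In general, apply this to $\sqrt{1-s}\, W^i + \sqrt{s}\, \widetilde W^i$, where
the $\widetilde W^i$ are new independent Brownian motions. This replaces $M$ by
$(1-s)M + sI_k$. As $s \to 0$, the deficits converge to $\delta$, because
$T_r f \to f$ in $L^2(\gamma_n)$ as $r \to 1$. Also, $v_t$ and $g^i_t$ converge
pointwise for each $t < 1$. Fatou's lemma and the lower semicontinuity of
$\kappa_{ij}$ finish the proof.
\end{proof}

Let $b_i = \int_{A_i} x\, d\gamma_n$, and let $u_* = -b_1/|b_1|$ (any unit vector
if $b_1 = 0$).

\begin{proposition}\label{prop:qualitative}
Suppose that $\Gamma$ is connected. For every $\eps_0 > 0$ there is a
$\delta_0 > 0$, depending only on $\eps_0$, $M$ and $\alpha$, such that
$\delta \le \delta_0$ implies $\eps(u_*) \le \eps_0$.
\end{proposition}

When $M$ is singular, the weights $\kappa_{ij}$ may vanish on large sets. The point
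of the proof is that $v_t$ avoids those sets for as long as the $g^i$ nearly
agree.

\begin{proof}
Take a sequence of $k$-tuples of sets, in arbitrary dimensions, along which
$\delta \to 0$. All limits refer to this sequence, and we must show that
$\eps(u_*) \to 0$. Write $\|\cdot\|$ for the norm of $L^2([0,1]; \R^n)$, so that
$\|\xi^i\| = 1$. We first prove that
\begin{equation}\label{eq:xi-close}
 \E \|\xi^i - \xi^1\|^2 \to 0 \quad \text{for every } i.
\end{equation}

The set $O = \{v : \kappa_{ij}(v; M) > 0 \text{ for every edge } ij \text{ of }
\Gamma\}$ is open and contains $\alpha$. By the description~\eqref{eq:edge}, with
$v$ in place of $\alpha$, it is invariant under positive dilations and under
translations by $\range M$. For fixed $R > 0$, it therefore contains the compact
set
\[
 S = \{e^{q/2}(\alpha + z) : 0 \le q \le R,\ z \in \range M,\ |z| \le R\}.
\]
Choose a bounded open set $U \supset S$ whose closure lies in $O$. For every edge,
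$m_{ij} \kappa_{ij}$ is bounded below on $U$ by a positive constant. Let $\sigma$
be the first time at which $v_t \notin U$ or $q^1_t = R$. By
Lemma~\ref{lem:rep}, $\sigma < 1$. Set
$\Delta_i^2 = \int_0^\sigma |g^i_t - g^1_t|^2\, dt$. Since $\Gamma$ is connected,
Proposition~\ref{prop:ito} implies that $\E \Delta_i^2 \to 0$.

For $t \le \sigma$ we have $|(q^i_t)^{1/2} - (q^1_t)^{1/2}| \le \Delta_i$, and
hence $|e^{-q^i_t/2} - e^{-q^1_t/2}| \le \Delta_i$. Consequently,
\begin{equation}\label{eq:before-sigma}
 \E \int_0^\sigma |\xi^i_t - \xi^1_t|^2\, dt
 \le (1 + \sqrt R)^2\, \E \Delta_i^2 \to 0.
\end{equation}
Define $\zeta \in \R^k$ by $\zeta_i = \int_0^\sigma \xi^1_t \cdot dW^i_t$. Since
$\sum_i c_i W^i = 0$ whenever $c \in \ker M$, we have $\zeta \in \range M$ almost
surely. Moreover, $\E |\zeta|^2 \le k$, and $N^i_\sigma - \zeta_i \to 0$ in $L^2$
by~\eqref{eq:before-sigma}. Lemma~\ref{lem:rep} now shows that
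\[
 v_\sigma - e^{q^1_\sigma/2} (\alpha + \zeta) \to 0 \quad \text{in probability}.
\]
So with probability at least $1 - k/R^2 - o(1)$ we have $v_\sigma \in U$, which
forces $q^1_\sigma = R$. Therefore
\[
 \E \int_\sigma^1 |\xi^i_t - \xi^1_t|^2\, dt
 \le 2\, \E \big(e^{-q^i_\sigma} + e^{-q^1_\sigma}\big)
 \le 4 e^{-R} + \frac{4k}{R^2} + o(1).
\]
As $R$ was arbitrary, this and~\eqref{eq:before-sigma} prove~\eqref{eq:xi-close}.

Next, $\xi^1$ is a function of $W^1$ alone and $\xi^2$ is a function of $W^2$
alone. Conditional expectation from one of these Brownian motions to the other
multiplies the $p$th Wiener chaos by $m_{12}^p$. With
$V_i = \E \|\xi^i - \E \xi^i\|^2$, it follows that
\[
 \E \|\xi^1 - \xi^2\|^2 \ge V_1 + V_2 - 2 m_{12} \sqrt{V_1 V_2}
 \ge (1 - m_{12}) V_1.
\]
Hence the deterministic function $\bar\xi = \E \xi^1$ satisfies
$\E\|\xi^i - \bar\xi\|^2 \to 0$ for every $i$.

Let $w = \int_0^1 \bar\xi_t\, dt$, so that $|w| \le 1$. The conditional
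expectation of $\int_0^1 \bar\xi_t \cdot dW^i_t$ given $W^i_1$ is
$w \cdot W^i_1$. By Lemma~\ref{lem:rep},
\[
 b_i \cdot w = \E \Big[ 1_{A_i}(W^i_1) \int_0^1 \bar\xi_t \cdot dW^i_t \Big]
 = \E \big[ 1_{\{N^i_1 > -\alpha_i\}} N^i_1 \big] + o(1) = \phi(\alpha_i) + o(1).
\]
Since $|b_1| \le \phi(\alpha_1)$, the case $i = 1$ shows that $|w + u_*| \to 0$.
Thus $\phi(\alpha_i) + b_i \cdot u_* \to 0$ for every $i$, and~\eqref{eq:bary}
gives $\eps(u_*) \to 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section $c$, $C$ and the constants in $O(\cdot)$ depend only on $M$ and
$\alpha$. We begin with the regularity of $\kappa_{ij}$, which is an issue only
for singular $M$. Call $(M, \alpha)$ \emph{degenerate} if there are distinct
$i, j, l$ and $s, s' > 0$ such that
\begin{equation}\label{eq:degenerate}
 Z_l - \alpha_l = s (Z_i - \alpha_i) + s' (Z_j - \alpha_j)
 \quad \text{almost surely}.
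\end{equation}

\begin{lemma}\label{lem:regular}
If $\Gamma$ is connected then $(M, \alpha)$ is not degenerate. If $(M, \alpha)$ is
not degenerate, then the following hold for all $i \ne j$.
\begin{enumerate}[(a)]
\item In a neighborhood of $\alpha$, the function $\kappa_{ij}(\cdot\,; M)$ is
Lipschitz, and it is unchanged if the strict inequalities in its definition are
replaced by weak ones.
\item If $l \ne i, j$ and $|z_i - \alpha_i|, |z_j - \alpha_j| \le \omega$, then
\[
 \Pr(|Z_l - \alpha_l| \le \omega \mid Z_i = z_i, Z_j = z_j) \le C \omega.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Under~\eqref{eq:degenerate}, any $z \in \range M$ with $z \le \alpha$ and
$z_l = \alpha_l$ also has $z_i = \alpha_i$ and $z_j = \alpha_j$. So $l$ is an
isolated vertex of $\Gamma$, which proves the first claim.

Now suppose that $(M, \alpha)$ is not degenerate. For $l \ne i, j$, write
$Z_l = s_l Z_i + s_l' Z_j + R_l$, with $(R_l)$ independent of $(Z_i, Z_j)$. If
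$R_l = 0$ then $\alpha_l \ne s_l \alpha_i + s_l' \alpha_j$. Indeed, otherwise there
would be a linear relation between $Z_i - \alpha_i$, $Z_j - \alpha_j$ and
$Z_l - \alpha_l$. Its three coefficients are non-zero, because no two coordinates
of $Z$ are proportional. They do not all have the same sign, because the
correlations are non-negative. After relabeling, the relation would
be~\eqref{eq:degenerate}.

The conditional probability in the definition of $\kappa_{ij}$ is
\[
 \Pr(R_l < v_l - s_l v_i - s_l' v_j \text{ for all } l \ne i, j).
\]
A condition with $R_l = 0$ is either strictly satisfied or strictly violated
throughout a neighborhood of $\alpha$, and every other $R_l$ has a bounded
density. This proves (a). It also proves (b), since if $R_l = 0$ then the
probability in (b) vanishes for all small $\omega$.
\end{proof}

Fix a unit vector $u$, and abbreviate $B_i = B_i(u)$ and $\eps = \eps(u)$. Use
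orthogonal coordinates $x = (z, y) \in \R \times \R^{n-1}$ with $z = x \cdot u$.
Then $X_i = (Z_i, Y_i)$, where $Z$ is as above and is independent of
$(Y_1, \dots, Y_k)$. The function $h_i = 1_{B_i} - 1_{A_i}$ has mean zero and the
sign of $\alpha_i - z$. Inside an expectation, a function with index $i$ is
evaluated at $X_i$, or at $Y_i$ if it depends only on $y$. Multiplying out
$\prod_i (1_{B_i} - h_i)$, we get
\begin{equation}\label{eq:expansion}
 \delta = L - \sum_{i<j} \E \Big[ h_i h_j \prod_{l \ne i, j} 1_{B_l} \Big]
 + O\Big( \sum_{i<j<l} \E |h_i h_j h_l| \Big),
\end{equation}
where $L = \sum_i \int h_i\, G_i(z)\, d\gamma_n$ and
\[
 G_i(z) = \Pr(Z_l - m_{il} Z_i \le \alpha_l - m_{il} z \text{ for all } l \ne i).
\]
Since $0 \le m_{il} < 1$, the function $G_i$ is non-increasing and Lipschitz.
Subtracting the constant $G_i(\alpha_i)$ from it, we see that
\begin{equation}\label{eq:L}
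 L = \sum_i \int |h_i|\, |G_i(z) - G_i(\alpha_i)|\, d\gamma_n \le C \eps.
\end{equation}

To estimate the other terms, take $0 < \omega \le 1$ and split
$h_i = h_i' + h_i''$, where $h_i' = h_i 1_{\{|z - \alpha_i| \le \omega\}}$. Define
\begin{gather*}
 \psi_i(y) = \int h_i'(z, y)\, dz, \qquad
 \chi_i(y) = \int |h_i'(z, y)|\, dz, \qquad
 \tau_i(y) = \int |h_i''(z, y)|\, d\gamma_1(z), \\
 E_i = \iint |h_i'(z, y)|\, |z - \alpha_i|\, dz\, d\gamma_{n-1}(y).
\end{gather*}
If $J \subset [0, \infty)$ has Lebesgue measure $s$, then
$\int_J z\, dz \ge s^2/2$. We apply this on each side of $\alpha_i$, recalling
that $h_i'$ has opposite signs on the two sides. With norms taken in Gaussian
measure, this gives
\begin{equation}\label{eq:bathtub}
 \|\psi_i\|_2^2 \le 2 E_i, \qquad \|\chi_i\|_2^2 \le 4 E_i \le C \eps.
\end{equation}
Fix $p \in (1, 2)$ with $p - 1 \ge \max_{i \ne j} m_{ij}$. Both $|h_i''|$ and
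$\tau_i$ take values in $[0,1]$ and have mean at most $\eps/\omega$, so
\begin{equation}\label{eq:far}
 \|h_i''\|_p,\ \|\tau_i\|_p \le (\eps/\omega)^{1/p}.
\end{equation}
We write $o_\omega(\eps)$ for any quantity whose absolute value is at most
$C(M, \alpha, \omega)\, \eps^{1/p + 1/2}$. Note that $1/p + 1/2 > 1$. Since
$\eps \le k$, we also have $(\eps/\omega)^{2/p} = o_\omega(\eps)$.

\begin{lemma}\label{lem:products}
For $i \ne j$, we have $\E |h_i' h_j'| \le C \eps$ and
$\E |h_i'' h_j| = o_\omega(\eps)$. If $(M, \alpha)$ is not degenerate and
$i, j, l$ are distinct, then
$\E |h_i h_j h_l| \le C \omega \eps + o_\omega(\eps)$.
\end{lemma}

\begin{proof}
The pair $(Z_i, Z_j)$ has a bounded density, so
$\E |h_i' h_j'| \le C\, \E \chi_i \chi_j \le C \eps$ by~\eqref{eq:bathtub}.

Nelson's hypercontractive inequality~\cite{Nelson} says that if $Y$ and $Y'$ are
standard Gaussian vectors with correlation $m$, then
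$\E f(Y) g(Y') \le \|f\|_r \|g\|_{r'}$ for all $r, r' \ge 1$ with
$(r-1)(r'-1) \ge m^2$. Hence $\E |h_i'' h_j''| \le \|h_i''\|_p \|h_j''\|_p$.
Also, the conditional density of $Z_j$ given $Z_i$ is bounded, so
\[
 \E |h_i'' h_j'| \le C\, \E \tau_i \chi_j \le C \|\tau_i\|_p \|\chi_j\|_2.
\]
By~\eqref{eq:bathtub} and~\eqref{eq:far}, both bounds are $o_\omega(\eps)$.

It follows that $\E |h_i h_j h_l| = \E |h_i' h_j' h_l'| + o_\omega(\eps)$. Bound
$|h_l'|$ by $1_{\{|Z_l - \alpha_l| \le \omega\}}$ and condition on $(X_i, X_j)$.
By Lemma~\ref{lem:regular}(b),
$\E |h_i' h_j' h_l'| \le C \omega\, \E |h_i' h_j'| \le C \omega \eps$.
\end{proof}

Taking $\omega = 1$ gives $\E |h_i h_j h_l| \le \E |h_i h_j| \le C \eps$.
With~\eqref{eq:expansion} and~\eqref{eq:L}, we obtain $\delta \le C \eps(u)$ for
every $u$. This is the upper bound in~\eqref{eq:main}. For the lower bound, we
will show that the quadratic terms in~\eqref{eq:expansion} cancel only a fixed
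fraction of $L$ when $u = u_*$.

\begin{proposition}\label{prop:local}
If $\Gamma$ is connected then there are $\eps_0, c > 0$, depending only on $M$ and
$\alpha$, such that $\eps(u_*) \le \eps_0$ implies $\delta \ge c\, \eps(u_*)$.
\end{proposition}

\begin{proof}
Take $u = u_*$, and let $\omega$ be small enough for Lemma~\ref{lem:regular}(a) to
apply whenever $\max_l |v_l - \alpha_l| \le \omega$. Write
$\kappa_{ij} = \kappa_{ij}(\alpha; M)$ and
$\lambda_i = \sum_{j \ne i} m_{ij} \kappa_{ij}$. Since $\Gamma$ has no isolated
vertex, $\lambda_i > 0$.

We start with the linear term. By Lemma~\ref{lem:regular}(a), for $v$ near
$\alpha$ the distribution function of $(Z_l - m_{il} Z_i)_{l \ne i}$ is
continuously differentiable at $(v_l - m_{il} v_i)_{l \ne i}$, with $j$th partial
derivative $\kappa_{ij}(v; M)/\phi(v_i)$. Hence
\[
 \phi(z) \frac{d}{dz} G_i(z) = -\lambda_i + O(|z - \alpha_i|)
\]
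near $\alpha_i$. Since $G_i$ is monotone, it follows that
$|G_i(z) - G_i(\alpha_i)| \ge c \min\{1, |z - \alpha_i|\}$ for all $z$. Inserting
these two facts into~\eqref{eq:L} gives
\begin{equation}\label{eq:L-lower}
 L \ge \sum_i \lambda_i E_i - C \omega \eps \qquad\text{and}\qquad L \ge c \eps.
\end{equation}

Next consider the quadratic terms. By Lemma~\ref{lem:products}, we may replace
$h_i h_j$ by $h_i' h_j'$ at a cost of $o_\omega(\eps)$. Integrating over $Z$
first,
\[
 \E \Big[ h_i' h_j' \prod_{l \ne i, j} 1_{B_l} \Big]
 = \E \iint h_i'(v_i, Y_i)\, h_j'(v_j, Y_j)\, \kappa_{ij}(v; M)\, dv_i\, dv_j,
\]
where $v_l = \alpha_l$ for $l \ne i, j$. On the support of the integrand,
$\kappa_{ij}(v; M) = \kappa_{ij} + O(\omega)$. Since $\E \chi_i \chi_j \le C\eps$,
\eqref{eq:expansion} and Lemma~\ref{lem:products} yield
\begin{equation}\label{eq:L-minus-Q}
 \delta \ge L - Q - C \omega \eps - o_\omega(\eps), \qquad
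 Q = \sum_{i<j} \kappa_{ij}\, \E \psi_i \psi_j.
\end{equation}

Write $\psi_i(y) = a_i + w_i \cdot y + r_i(y)$, where $r_i$ is orthogonal to all
affine functions. Since $T_m$ multiplies Hermite polynomials of degree $d$ by
$m^d$,
\[
 \E \psi_i \psi_j \le a_i a_j + m_{ij}\, w_i \cdot w_j
 + m_{ij}^2 \|r_i\|_2 \|r_j\|_2.
\]
Set $P = \frac12 \sum_i \lambda_i \|\psi_i\|_2^2
= \frac12 \sum_{i<j} m_{ij} \kappa_{ij} (\|\psi_i\|_2^2 + \|\psi_j\|_2^2)$. Then
\[
 P - Q \ge \frac12 \sum_{i<j} m_{ij} \kappa_{ij}
 \Big( |w_i - w_j|^2 + (1 - m_{ij}) \big(\|r_i\|_2^2 + \|r_j\|_2^2\big) \Big)
 - C \sum_i a_i^2.
\]
Because $\Gamma$ is connected, the first sum on the right is at least
$c \sum_i (|w_i - w_1|^2 + \|r_i\|_2^2)$. So there is a $\theta \in (0,1)$,
depending only on $M$ and $\alpha$, such that
\begin{equation}\label{eq:gap}
 Q \le (1 - \theta) P + C \Big( |w_1|^2 + \sum_i a_i^2 \Big).
\end{equation}

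The last term is controlled by the volume constraints and by our choice of $u$.
These give $\int h_i\, d\gamma_n = 0$ and $\int y\, h_1\, d\gamma_n = 0$,
respectively. On the other hand, for every $y$,
\[
 \Big| \phi(\alpha_i) \psi_i(y) - \int h_i(z, y)\, d\gamma_1(z) \Big|
 \le \omega \chi_i(y) + \tau_i(y).
\]
Integrate the difference on the left against $1$ and, for $i = 1$, against
$e \cdot y$ for a unit vector $e$. The $L^{p/(p-1)}$ norm of $e \cdot y$ does not
depend on $n$, so H\"older's inequality gives
\[
 |w_1|^2 + \sum_i a_i^2
 \le C \sum_i \big(\omega^2 \|\chi_i\|_2^2 + \|\tau_i\|_p^2\big)
 \le C \omega^2 \eps + o_\omega(\eps).
\]
By~\eqref{eq:bathtub} and~\eqref{eq:L-lower}, we also have
$P \le \sum_i \lambda_i E_i \le L + C \omega \eps$. Substituting these bounds
into~\eqref{eq:gap} and then into~\eqref{eq:L-minus-Q},
\[
 \delta \ge \theta L - C \omega \eps - o_\omega(\eps)
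 \ge (c\theta - C\omega) \eps - o_\omega(\eps).
\]
None of $c$, $C$ and $\theta$ depends on $\omega$. The claim follows by choosing
first $\omega$ and then $\eps_0$ small enough.
\end{proof}

Take $\eps_0$ from Proposition~\ref{prop:local} and then $\delta_0$ from
Proposition~\ref{prop:qualitative}. If $\delta \le \delta_0$ then
$\delta \ge c\, \eps(u_*)$. Otherwise $\delta \ge (\delta_0/k)\, \eps(u_*)$,
since $\eps(u_*) \le k$. This proves~\eqref{eq:main}.

It remains to show that the lower bound fails when $\Gamma$ is disconnected.
Suppose first that~\eqref{eq:degenerate} holds. Take $n = 1$ and start from the
half-lines $B_1(1), \dots, B_k(1)$. In the $l$th one, replace
$(\alpha_l - \omega, \alpha_l]$ by a subset of $[\alpha_l + 1, \infty)$ with the
same measure. For small $\omega$, we have $\min_u \eps(u) \ge c\omega$. On the
event that $Z \le \alpha$ and $Z_l > \alpha_l - \omega$, the
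relation~\eqref{eq:degenerate} puts $(Z_i, Z_j)$ within $O(\omega)$ of
$(\alpha_i, \alpha_j)$. Hence $\delta = O(\omega^2)$, and the lower bound fails.

Suppose now that $(M, \alpha)$ is not degenerate, and let $S$ be a component of
$\Gamma$. Take unit vectors $u, u' \in \R^2$ with $u \cdot u' = s \in (0, 1)$. Put
$A_i = B_i(u)$ for $i \in S$ and $A_j = B_j(u')$ for $j \notin S$. Every unit
vector $u''$ is at distance at least $|u - u'|/2$ from $u$ or from $u'$, so
$\gamma_2(A_i \sd B_i(u'')) \ge c |u - u'|$ for some $i$. By~\eqref{eq:tv},
$\min \eps \ge c(1-s)$.

On the other hand, $\delta = K(\alpha; M) - K(\alpha; M_s)$, where $M_s$ is
obtained from $M$ by multiplying the entries between $S$ and its complement by
$s$. For $i \in S$ and $j \notin S$ we have $m_{ij} \kappa_{ij}(\alpha; M) = 0$.
The version of $\kappa_{ij}$ with weak inequalities is upper semicontinuous in the
matrix, so Lemma~\ref{lem:regular}(a) implies that
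$m_{ij} \kappa_{ij}(\alpha; M') \to 0$ as $M' \to M$. At positive definite
matrices, Plackett's identity~\cite{Plackett} states that
$\partial K / \partial m_{ij} = \kappa_{ij}$. Integrate it along the segment from
$(1-t) M_s + t I_k$ to $(1-t) M + t I_k$, and let $t \to 0$. This shows that
$\delta = o(1-s)$ as $s \to 1$. So the lower bound fails in this case too, and
Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem~\ref{thm:one-set}}

We now have a single set $A$ of measure $\Phi(\alpha)$, and all constants depend
only on $\alpha$. For small $\rho$ the theorem can be read off from the Hermite
expansion. The following comparison reduces the problem to that case.

\begin{proposition}\label{prop:compare}
If $0 < \rho_0 \le \rho < 1$ then
$\delta_\rho \ge \sqrt{(1-\rho)/2}\ \delta_{\rho_0}$.
\end{proposition}

\begin{proof}
Let $\Lambda(v, r)$ be the probability that two standard Gaussian variables with
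correlation $r$ are both at most $v$. Then $\partial_r \Lambda = \phi_r(v, v)$ and
$\partial_v \Lambda = 2 \phi(v) \Phi\big(v \sqrt{(1-r)/(1+r)}\big)$. Therefore
\[
 \frac12 (\partial_v^2 \Lambda + v\, \partial_v \Lambda)
 = (1-r)\, \partial_r \Lambda
 = \frac{1}{2\pi} \sqrt{\frac{1-r}{1+r}}\ e^{-v^2/(1+r)}.
\]
Let $v_t$ and $g_t$ be the processes associated with $A$ in
Section~\ref{sec:heat}. For $0 \le t \le \rho$, let $r_t = (\rho - t)/(1-t)$, so
that $dr_t/dt = -(1 - r_t)/(1-t)$. At $t = 0$, the quantity $\Lambda(v_t, r_t)$
equals $\inr{1_B}{T_\rho 1_B}$. At $t = \rho$ it equals $F_\rho(W_\rho)^2$. The
mean of this is $\inr{1_A}{T_\rho 1_A}$, because two independent continuations of
$W$ from time $\rho$ to time $1$ have correlation $\rho$. By~\eqref{eq:sde} and
It\^o's formula,
\[
 \delta_\rho = \frac{1}{2\pi} \int_0^\rho \sqrt{\frac{1 - r_t}{1 + r_t}}\
 \E \Big[ e^{-v_t^2/(1 + r_t)} \Big( \frac{1}{1-t} - |g_t|^2 \Big) \Big]\, dt.
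\]
The integrand is non-negative by~\eqref{eq:gradient}, and the processes $v_t$ and
$g_t$ do not depend on $\rho$. Both the interval of integration and the
exponential factor increase with $\rho$. The square root lies between
$\sqrt{(1-\rho)/2}$ and $1$. Comparing the formulas for $\rho$ and $\rho_0$
proves the claim.
\end{proof}

Let $h = 1_B - 1_A$, and write $D_\lambda = D_\lambda(A, B)$. Expanding
$1_A = 1_B - h$ gives
\begin{equation}\label{eq:quadratic}
 \delta_\rho = 2 \eta_\rho - \inr{h}{T_\rho h}.
\end{equation}
Since $T_\rho$ is positive semidefinite, $\delta_\rho \le 2\eta_\rho$.

We have $T_\rho 1_B(x) = \Phi\big((\alpha - \rho\, x \cdot u)/\sqrt{1-\rho^2}\big)$.
On $\partial B$ the argument of $\Phi$ is $a = \alpha\sqrt{(1-\rho)/(1+\rho)}$.
Since $|a| \le |\alpha|$,
\[
 c \min\{1, |s|\} \le |\Phi(a + s) - \Phi(a)| \le \min\{1, |s|\}
 \quad \text{for all } s.
\]
As $h$ has mean zero, we may subtract $\Phi(a)$ from $T_\rho 1_B$ in the definition
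of $\eta_\rho$, which makes the integrand non-negative. It follows that
\begin{equation}\label{eq:eta}
 c \rho D_1 \le c D_\rho \le \eta_\rho \le D_{\rho/\sqrt{1-\rho^2}}
 \le \frac{D_\rho}{\sqrt{1-\rho}}.
\end{equation}
This contains the first inequality of the theorem, and it also shows that
$\eta_{1/2} \le D_1$.

We claim that there is a $\rho_0 \in (0, 1/2]$, depending only on $\alpha$, such
that
\begin{equation}\label{eq:small-rho}
 \delta_\rho \ge c D_\rho \quad \text{for all } \rho \le \rho_0.
\end{equation}
Let $\ell = \phi(\alpha) - |b|$. By the choice of $u$, we have
$\int x\, h\, d\gamma_n = -\ell u$, so the degree-one Hermite component of $h$ has
norm $\ell$. By~\eqref{eq:bary}, $\ell = \int |h| \dist(x, \partial B)\, d\gamma_n$.
Write the distance as $\min\{1, \dist\} \cdot \max\{1, \dist\}$ and apply
H\"older's inequality with exponents $4/3$ and $4$. This gives
\[
 D_1 \le \ell \le C D_1^{3/4}.
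\]
Since $\delta_{1/2} \ge 0$, \eqref{eq:quadratic} implies that
$\inr{h}{T_{1/2} h} \le 2 \eta_{1/2} \le 2 D_1$. For $\rho \le 1/2$ and $d \ge 2$ we
have $\rho^d \le 4 \rho^2 2^{-d}$. The Hermite expansion and~\eqref{eq:eta}
therefore give
\[
 \inr{h}{T_\rho h} \le \rho \ell^2 + 4 \rho^2 \inr{h}{T_{1/2} h}
 \le C \big(\sqrt{D_1} + \rho\big)\, \eta_\rho.
\]
Hence there is a $c_0 \in (0, 1/2]$ such that, whenever $D_1 \le c_0$ and
$\rho \le c_0$, \eqref{eq:quadratic} yields
$\delta_\rho \ge \eta_\rho \ge c D_\rho$.

If instead $D_1 > c_0$, then $\ell > c_0$. For $\rho \le \phi(\alpha) c_0/2$, the
Hermite expansions of $1_A$ and $1_B$ give
\[
 \delta_\rho \ge \rho \big(\phi(\alpha)^2 - |b|^2\big) - \rho^2
 \ge \rho\, \phi(\alpha) \ell - \rho^2
 \ge \tfrac12 \phi(\alpha)\, \rho \ell \ge \tfrac12 \phi(\alpha) D_\rho.
\]
This proves~\eqref{eq:small-rho} with $\rho_0 = \phi(\alpha) c_0/2$.

Finally, let $\rho > \rho_0$. By Proposition~\ref{prop:compare}
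and~\eqref{eq:small-rho},
\[
 \delta_\rho \ge c \sqrt{1-\rho}\, D_{\rho_0}
 \ge c \rho_0 \sqrt{1-\rho}\, D_1 \ge c \rho_0 \sqrt{1-\rho}\, D_\rho.
\]
Together with~\eqref{eq:small-rho}, this is the middle inequality of
Theorem~\ref{thm:one-set}, and the proof is complete.

\begin{thebibliography}{99}

\bibitem{BL}
D.~Bakry and M.~Ledoux.
L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion
generator.
\emph{Invent. Math.}, 123:259--281, 1996.

\bibitem{BBJ}
M.~Barchiesi, A.~Brancolini, and V.~Julin.
Sharp dimension free quantitative estimates for the Gaussian isoperimetric
inequality.
\emph{Ann. Probab.}, 45:668--697, 2017.

\bibitem{BE}
G.~Bianchi and H.~Egnell.
A note on the Sobolev inequality.
\emph{J. Funct. Anal.}, 100:18--24, 1991.

\bibitem{Borell}
C.~Borell.
Geometric bounds on the Ornstein--Uhlenbeck velocity process.
\emph{Z. Wahrsch. Verw. Gebiete}, 70:1--13, 1985.

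\bibitem{Christ}
M.~Christ.
A sharpened Riesz--Sobolev inequality.
arXiv:1706.02007, 2017.

\bibitem{CO}
M.~Christ and K.~O'Neill.
Maximizers of Rogers--Brascamp--Lieb--Luttinger functionals in higher dimensions.
arXiv:1712.00109, 2017.

\bibitem{Eldan}
R.~Eldan.
A two-sided estimate for the Gaussian noise stability deficit.
\emph{Invent. Math.}, 201:561--624, 2015.

\bibitem{Heilman}
S.~Heilman.
A variational proof of robust Gaussian noise stability.
arXiv:2108.04950, 2021.

\bibitem{IM}
M.~Isaksson and E.~Mossel.
Maximally stable Gaussian partitions with discrete applications.
\emph{Israel J. Math.}, 189:347--396, 2012.

\bibitem{Jones}
C.~Jones.
Regularity lemma for Gaussian polynomials.
arXiv:2610.16180, 2026.

\bibitem{KKMO}
S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell.
Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?
\emph{SIAM J. Comput.}, 37:319--357, 2007.

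\bibitem{MN}
E.~Mossel and J.~Neeman.
Robust optimality of Gaussian noise stability.
\emph{J. Eur. Math. Soc.}, 17:433--482, 2015.

\bibitem{MOO}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
Noise stability of functions with low influences: invariance and optimality.
\emph{Ann. of Math.}, 171:295--341, 2010.

\bibitem{Neeman}
J.~Neeman.
A multidimensional version of noise stability.
arXiv:1307.8082, 2013.

\bibitem{Nelson}
E.~Nelson.
The free Markoff field.
\emph{J. Funct. Anal.}, 12:211--227, 1973.

\bibitem{Plackett}
R.~L. Plackett.
A reduction formula for normal multivariate integrals.
\emph{Biometrika}, 41:351--360, 1954.

\end{thebibliography}

\end{document}
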